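\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sym}{\mathrel{\vdash\!\dashv}}
\newcommand{\symeq}{\stackrel{=}{\sym}}
\newcommand{\syms}{\stackrel{*}{\sym}}
\newcommand{\tos}{\stackrel{*}{\to}}
\newcommand{\froms}{\stackrel{*}{\gets}}
\newcommand{\Tos}{\stackrel{*}{\Rightarrow}}
\newcommand{\Froms}{\stackrel{*}{\Leftarrow}}
\newcommand{\conv}{\stackrel{*}{\leftrightarrow}}
\newcommand{\leadstos}{\stackrel{*}{\leadsto}}
\newcommand{\parto}{\mathrel{\ooalign{$\longrightarrow$\cr\hfil$\shortparallel$\hfil\cr}}}
\newcommand{\pargets}{\mathrel{\ooalign{$\longleftarrow$\cr\hfil$\shortparallel$\hfil\cr}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
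\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\PCPin}{\mathrm{PCP}_{\mathit{in}}}
\newcommand{\PosF}{\mathrm{Pos}_{\mathcal{F}}}
\newcommand{\suc}{\mathsf{s}}

\begin{document}

\title[A Descent Argument for Proving Confluence]{A Descent Argument for Proving Confluence of Non-Terminating Term Rewriting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aoto and Toyama's abstract criterion for Church-Rosser modulo, and of their two confluence criteria for term rewriting systems made of a terminating part and a reversible part. The existing proofs label the steps of a conversion and transform it along a well-founded order on conversions. Ours uses no labels, no multisets and no order on conversions. We first push a single equational step down to normal forms, and then apply the usual induction for Newman's lemma. The first stage needs only one rewrite step of our choice from each reducible element. For terms, one structural induction supplies this step for both confluence criteria. All three theorems are obtained under their original hypotheses.
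\end{abstract}

\maketitle

\section{Introduction}

A term rewriting system (TRS) with a commutativity rule never terminates, so the Knuth-Bendix criterion \cite{KB70} says nothing about its confluence. The classical remedy is to set such rules apart as equations and to prove that the other rules are Church-Rosser modulo these equations \cite{Hue80,JK86}. The standard criteria for this require termination modulo the equations.

Jouannaud, Kirchner and R\'emy \cite{JKR83} showed that plain termination is enough if each local diagram is closed with at most one equational step. Aoto and Toyama \cite{AT12} combined the two approaches. In their diagrams, a chosen set of equational steps relative to which the rules terminate may be used freely, and one further equational step is allowed. Their main theorem is an abstract criterion of this kind \cite[Theorem 2.2]{AT12}. It has two incomparable forms for TRSs, one for linear rules and one for left-linear rules \cite[Theorems 3.8 and 3.28]{AT12}. Their proof labels each step by a multiset of elements, and measures a conversion by the multiset of these multisets.

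This paper proves all three theorems without measuring conversions. An example shows what happens instead.

\begin{exa}
Take associativity and commutativity of $+$ as equations, and write $\sym$ for one equational step. The following rules are among those considered in \cite{AT12}:
\[
\begin{array}{ll}
0+y\to y, & \suc(x)+y\to \suc(x+y),\\
x+0\to x, \qquad & x+\suc(y)\to \suc(x)+y.
\end{array}
\]
They terminate, but not modulo the equations, since $x+\suc(x)\to\suc(x)+x\sym x+\suc(x)$. Still, we can move an equational step downwards by rewriting its two ends:
\[
\begin{array}{ccc}
\suc(\suc(x))+y & \sym & y+\suc(\suc(x))\\
\downarrow & & \downarrow\rlap{$\scriptstyle +$}\\
\suc(\suc(x)+y) & \sym & \suc(y+\suc(x))\\
\downarrow & & \downarrow\rlap{$\scriptstyle +$}\\
\suc(\suc(x+y)) & \sym & \suc(\suc(y+x)).
\end{array}
\]
Each row is a single step and each column is a rewrite sequence. Hence plain termination brings the process to an end. It shows that \emph{some} normal form of the left term is equivalent to \emph{some} normal form of the right term.
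\end{exa}

This weak conclusion is all that we need to know about equational steps, and it can be proved before anything is known about confluence. The induction of Newman's lemma then turns ``some'' into ``every''. Our contributions are:
\begin{enumerate}[(1)]
\item a proof of the abstract criterion (Theorem~\ref{thm:AT}) in these two stages, which works under a strictly weaker hypothesis (Theorem~\ref{thm:descent}), and
\item a single proof of the two confluence criteria (Theorem~\ref{thm:TRS}).
\end{enumerate}
We assume only elementary facts about terms and most general unifiers \cite{BN98}.

The abstract argument comes first (Section~\ref{sec:abstract}), followed by its application to TRSs (Section~\ref{sec:trs}). Each of these sections ends by comparing the proof with earlier ones.

\section{Abstract criterion for Church-Rosser modulo}\label{sec:abstract}

We introduce the order used in the proof (subsection 1), prove the criterion (subsection 2), and discuss where the ingredients come from (subsection 3).

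\subsection{Preliminaries}\label{sec:setting}

The marks $=$, $+$ and $*$ on a relation denote its reflexive, transitive and reflexive transitive closures. A mirrored symbol denotes the inverse, and composition $\circ$ is read from left to right. A relation $\to$ is \emph{well-founded} if it has no infinite chain $a_0\to a_1\to\cdots$.

Throughout this section, $\to$, $\sym$ and $\leadsto$ are relations on a set $A$ such that
\[
{\sym}\text{ is symmetric},\qquad {\leadsto}\subseteq{\sym},\qquad {\to}\circ{\leadstos}\text{ is well-founded}.
\]
We put ${\Rightarrow}={\to}\cup{\leadsto}$ and ${\sim}={\syms}$. An element $a$ is \emph{reducible} if $a\to b$ for some $b$, and \emph{normal} otherwise. A \emph{conversion} is a finite sequence of steps in ${\to}\cup{\gets}\cup{\sym}$; note that $\Rightarrow$-steps and their inverses are such steps. The relation $\to$ is \emph{Church-Rosser modulo} $\sim$ if the ends of every conversion are related by ${\tos}\circ{\sim}\circ{\froms}$.

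Define
\[
{\succ}={\to}\circ{\Tos}.
\]
This is the transitive closure of ${\to}\circ{\leadstos}$, so it is a well-founded order. It contains $\to$, and its minimal elements are exactly the normal ones. Its reflexive closure is written $\succeq$.

\subsection{Abstract criterion based on descent}

One round of the process in the introduction is described by the following notion.

\begin{defi}[descent]
The relation $\sym$ \emph{descends} if, whenever $a\symeq b$ and $a$ is reducible, there are $a',b'$ with
\[
a\succ a'\symeq b'\preceq b.
\]
\end{defi}

For $a=b$ the requirement is always met: choose a step $a\to a'$ and put $b'=a'$.

\begin{lem}\label{lem:push}
If $\sym$ descends and $a\sym b$, then $a\succeq m\symeq n\preceq b$ for some normal $m,n$.
\end{lem}

\begin{proof}
Apply descent as long as the left element is reducible. This stops because that element strictly decreases. Then, by symmetry, do the same for the right element. The left element is now minimal, so it no longer changes.
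\end{proof}

\begin{thm}[Church-Rosser modulo by descent]\label{thm:descent}
If $\sym$ descends and ${\gets}\circ{\to}\subseteq{\Tos}\circ{\symeq}\circ{\Froms}$, then $\to$ is Church-Rosser modulo $\sim$.
\end{thm}

\begin{proof}
Let $N(a)$ be the set of normal elements $n\preceq a$. It is non-empty by well-foundedness. Call $a$ \emph{determined} if $N(a)$ lies in one $\sim$-class, and denote that class by $[a]$. If $a\to b$ then $N(b)\subseteq N(a)$. If $a\sym b$ then $N(a)$ and $N(b)$ meet a common class, by Lemma~\ref{lem:push}. In both cases $[a]=[b]$, provided that $a$ and $b$ are determined. Therefore:
\begin{itemize}
\item[$(*)$] if two normal elements are connected by a conversion all of whose elements are determined, then they are $\sim$-equivalent.
\end{itemize}

We show by induction on $\succ$ that every $a$ is determined. If $a$ is normal then $N(a)=\{a\}$. Otherwise let $m,n\in N(a)$, so that $m\Froms b\gets a\to c\Tos n$ for some $b,c$. Closing the peak gives a conversion
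\[
m\Froms b\Tos b'\symeq c'\Froms c\Tos n.
\]
Each of its elements is reached from $b$ or $c$ by $\Tos$. Hence each is smaller than $a$, and is determined by the induction hypothesis. By $(*)$ we have $m\sim n$.

Finally, let $a$ and $b$ be the ends of any conversion, and choose normal $m,n$ with $a\tos m$ and $b\tos n$. Then $m\sim n$ by $(*)$.
\end{proof}

Aoto and Toyama's criterion is a special case.

\begin{thm}[Theorem 2.2 of \cite{AT12}]\label{thm:AT}
Assume that $\sym$ is symmetric and contains $\leadsto$, and that ${\to}\circ{\leadstos}$ is well-founded. With ${\Rightarrow}={\to}\cup{\leadsto}$, the inclusions
\begin{enumerate}[\upshape(i)]
\item ${\gets}\circ{\to}\subseteq{\Tos}\circ{\symeq}\circ{\Froms}$,
\item ${\sym}\circ{\to}\subseteq({\symeq}\circ{\Froms})\cup({\to}\circ{\Tos}\circ{\symeq}\circ{\Froms})$
\end{enumerate}
imply that $\to$ is Church-Rosser modulo $\syms$.
\end{thm}

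\begin{proof}
The right-hand side of (ii) is ${\succeq}\circ{\symeq}\circ{\Froms}$. Thus $b\sym a\to c$ gives $b\succeq b'\symeq a'\Froms c$ for some $a',b'$, and then $a\succ a'$. So $\sym$ descends, and Theorem~\ref{thm:descent} applies.
\end{proof}

Condition (ii) concerns every step $a\to c$, whereas descent needs only one. The difference is real.

\begin{exa}
On four elements, let $a\to b$, $a\to c$, $a\sym d\sym b\sym c$ and ${\leadsto}=\emptyset$. Condition (i) holds because $b\sym c$, and $\sym$ descends because $a\succ b\sym d$. Condition (ii) fails for $d\sym a\to c$.
\end{exa}

\subsection{Related works}

As explained in \cite{AT12}, the case ${\leadsto}=\emptyset$ of Theorem~\ref{thm:AT} goes back to \cite{JKR83}, and the case ${\leadsto}={\sym}$ yields Lemma~2.8 of \cite{Hue80}.

The proof of the general case in \cite{AT12} rests on a lemma about labelled relations \cite[Lemma 2.1]{AT12}. It has four components:
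\begin{enumerate}[(1)]
\item well-foundedness of the multiset extension, used at two levels;
\item a labelling, with a check that the diagrams (i) and (ii) decrease the labels;
\item an induction that removes the patterns ${\gets}\circ{\to}$, ${\sym}\circ{\to}$ and ${\gets}\circ{\sym}$ from a conversion;
\item a second induction to find the shape of a conversion without these patterns.
\end{enumerate}
Felgenhauer and van Oostrom's decreasing diagrams theorem for rewriting modulo \cite[Theorem 31]{FvO13} generalizes that lemma. It is proved with a more elaborate order on conversions, and deriving Theorem~\ref{thm:AT} from it still calls for a labelling. The related peak-and-cliff criterion of Niederhauser, Hirokawa and Middeldorp \cite[Section 3]{NHM25} is again proved with multisets of labels and with (3) and (4). These results apply to general labelled systems, which we do not treat. For Theorem~\ref{thm:AT}, Lemma~\ref{lem:push} and one induction on elements replace all four components, and both use only the order given by the hypothesis.

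The induction itself is classical. Proving Newman's lemma \cite{New42} through uniqueness of normal forms is familiar from \cite{Bar84}, and connecting the ends of a peak below its source is the idea of Winkler and Buchberger \cite{WB86}. The obstacle to this argument here is that an equational step need not respect $\succ$. Lemma~2.7 of \cite{Hue80} avoids the obstacle by a non-local hypothesis on ${\sim}\circ{\to}$. What we add is the observation that Lemma~\ref{lem:push} removes it, and that this lemma can be proved beforehand, without the condition on peaks.

\section{Confluence criteria}\label{sec:trs}

We now turn to terms. We state the critical pair conditions of \cite{AT12} (subsection 1), derive the hypotheses of Theorem~\ref{thm:descent} from them (subsection 2), and close with consequences and a comparison (subsection 3).

\subsection{Preliminaries}

We write $t/p$ for the subterm of $t$ at position $p$, $\epsilon$ for the root position, $\PosF(t)$ for the set of non-variable positions of $t$, and $\cV(t)$ for its set of variables. For a set $U$ of positions, $\cV_U(t)=\bigcup_{p\in U}\cV(t/p)$. In a rewrite rule $l\to r$, the term $l$ is not a variable and $\cV(r)\subseteq\cV(l)$. A TRS is \emph{left-linear} if no left-hand side repeats a variable, and \emph{linear} if no right-hand side does so either.

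A \emph{parallel step} $s\parto_{U,\cR}t$ contracts $\cR$-redexes at a possibly empty set $U$ of pairwise parallel positions. We often omit $U$. Parallel steps in disjoint subterms combine into one parallel step.

Let $l\to r\in\cR'$ and $l_1\to r_1,\dots,l_k\to r_k\in\cR$, with $k\ge1$, be renamed so that no two of them share a variable. Let $p_1,\dots,p_k\in\PosF(l)$ be pairwise parallel, and let $\mu$ be a most general unifier of $E=\{l/p_i\approx l_i\mid 1\le i\le k\}$. These data give the \emph{parallel critical pair} \cite{Toy81,Gra96}
\[
\langle\, l[r_1,\dots,r_k]_{p_1,\dots,p_k}\mu,\ r\mu\,\rangle_X,
\qquad X=\cV_{\{p_1,\dots,p_k\}}(l\mu).
\]
The overlap of a rule with itself at the root is excluded. The pairs with $k=1$ form the set $\CP(\cR,\cR')$ of \emph{critical pairs}. The \emph{inner} pairs, those with all $p_i\ne\epsilon$, form $\PCPin(\cR,\cR')$. Most general unifiers are unique up to renaming, so we may take $\mu$ idempotent. Then
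\begin{equation}\label{eq:mgu}
w\mu\sigma=w\sigma\quad\text{for every term $w$ and every unifier $\sigma$ of $E$.}
\end{equation}

A TRS $\cP$ is \emph{reversible} if ${\to_\cP}\subseteq{\froms_\cP}$, or equivalently ${\conv_\cP}={\tos_\cP}$. Each of its rules $l\to r$ then satisfies $r\tos_\cP l$, so $r$ is not a variable and $\cV(l)\subseteq\cV(r)$. Hence the reversed rules form a TRS $\cP^{-1}$. A TRS $\cS$ is \emph{terminating relative to} $\cP'$ if ${\to_\cS}\circ{\tos_{\cP'}}$ is well-founded.

From now on, $\cP$ is reversible, $\cQ=\cP\cup\cP^{-1}$, $\cP'\subseteq\cQ$, and $\cS$ is terminating relative to $\cP'$. We treat two cases together:
\begin{itemize}
\item in the \emph{linear case}, $\cS$ is linear and $\sym$ is $\stackrel{=}{\to}_\cQ$;
\item in the \emph{parallel case}, $\cS$ is left-linear and $\sym$ is $\parto_\cQ$.
\end{itemize}
In both, $\sym$ is reflexive and symmetric, and ${\sim}={\conv_\cP}$. We are in the setting of Section~\ref{sec:setting}, with $\to_\cS$ for $\to$ and $\to_{\cP'}$ for $\leadsto$. Thus ``normal'' and ``reducible'' refer to $\cS$, and
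\[
{\Rightarrow}={\to_{\cS\cup\cP'}},\qquad {\succ}={\to_\cS}\circ{\tos_{\cS\cup\cP'}}.
\]
The relations $\sym$, $\Rightarrow$ and $\succ$ are closed under contexts and substitutions.

\begin{defi}[critical pair conditions \cite{AT12}]\label{def:cond}
The conditions are the following.
\begin{enumerate}[(C1)]
\item $\CP(\cS,\cS)\subseteq{\Tos}\circ{\sym}\circ{\Froms}$.
\item In the linear case, $\CP(\cQ,\cS)\subseteq{\succeq}\circ{\sym}\circ{\Froms}$. In the parallel case, every $\langle u,v\rangle_X\in\PCPin(\cQ,\cS)$ admits $u',v',U$ with
\[
u\succeq u'\pargets_{U,\cQ}v'\Froms v\quad\text{and}\quad\cV_U(u')\subseteq X.
\]
\item $\CP(\cS,\cQ)\subseteq{\Tos}\circ{\sym}\circ{\preceq}$.
\end{enumerate}
\end{defi}

Splitting $\succeq$ into equality and $\succ$ turns (C1)--(C3) into conditions (i)--(iii) of \cite[Theorem 3.8]{AT12} in the linear case, and of \cite[Theorem 3.28]{AT12} in the parallel case.

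The next two lemmas are the usual critical pair analysis \cite{KB70,Hue80}. We include the proofs for completeness.

\begin{lem}\label{lem:overlap}
Let $l\to r$ be a rule of a TRS $\cR$, and let $l\sigma\to_\cS w$. Then one of the following holds:
\begin{enumerate}
\item[\upshape(a)] $w=r\sigma$, or $\langle w,r\sigma\rangle$ is an instance of a pair in $\CP(\cS,\cR)$;
\item[\upshape(b)] $w\tos_\cS l\sigma'$ and $r\sigma\tos_\cS r\sigma'$ for some substitution $\sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the step applies $l_1\to r_1$ at $p\in\PosF(l)$. Rename this rule apart and define $\sigma$ on its variables so that $(l/p)\sigma=l_1\sigma$. Then (a) follows from \eqref{eq:mgu}, the excluded root overlap giving $w=r\sigma$. Otherwise the step rewrites one occurrence of $x\sigma$, for some $x\in\cV(l)$, to a term $w'$. Let $\sigma'$ map $x$ to $w'$ and agree with $\sigma$ elsewhere. The same step at the other occurrences of $x$ in $l$, and at those in $r$, gives (b).
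\end{proof}

\begin{lem}\label{lem:peak}
Condition {\upshape(C1)} implies ${\gets_\cS}\circ{\to_\cS}\subseteq{\Tos}\circ{\sym}\circ{\Froms}$.
\end{lem}

\begin{proof}
The right-hand side is symmetric and closed under contexts and substitutions. It contains $\CP(\cS,\cS)$ and all pairs with a common $\cS$-reduct. Steps at parallel positions commute, so it suffices to treat $w\gets_\cS l\sigma\to_\cS r\sigma$ with $l\to r\in\cS$. Apply Lemma~\ref{lem:overlap} with $\cR=\cS$. Case (a) is immediate, and in case (b) the term $r\sigma'$ is a common reduct.
\end{proof}

\subsection{Confluence criteria for linear and left-linear TRSs}

It remains to prove descent. We begin with an $\cS$-redex at the root, which is the only place where linearity assumptions are used.

\begin{lem}\label{lem:root}
Assume {\upshape(C2)}. Let $s=l\sigma$ with $l\to r\in\cS$, and let $s\sym t$ be a step that contracts no redex at the root. Then $s\succ s'\sym t'\preceq t$ for some $s',t'$.
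\end{lem}

\begin{proof}
Let $p_1,\dots,p_k$, with $k\ge0$, be the positions in $\PosF(l)$ contracted by $s\sym t$. Let $l_i\to r_i\in\cQ$ be the rules used there, renamed apart from each other and from $l$. Define $\sigma$ on their variables so that $s/p_i=l_i\sigma$ and $t/p_i=r_i\sigma$. Then $\sigma$ unifies $E=\{l/p_i\approx l_i\mid 1\le i\le k\}$.

Any other contracted redex lies at or below a variable position of $l$ that is parallel to all $p_i$. As $l$ is linear, the variable at that position occurs neither elsewhere in $l$ nor in $E$. Contracting these redexes inside $\sigma$ therefore gives a substitution $\sigma'$ which agrees with $\sigma$ on the variables of $E$ and satisfies
\[
t=l[r_1,\dots,r_k]_{p_1,\dots,p_k}\sigma',\qquad x\sigma\sym x\sigma'\ \text{ for all variables }x.
\]

If $k=0$ then $t=l\sigma'$, and we take $s'=r\sigma$ and $t'=r\sigma'$. The steps $x\sigma\sym x\sigma'$ combine into a parallel step from $s'$ to $t'$. In the linear case it contracts at most one redex, because $s\sym t$ does and $r$ is linear. So $s'\sym t'$.

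Let $k\ge1$, and let $\langle u,v\rangle_X\in\PCPin(\cQ,\cS)$ be the pair given by the most general unifier $\mu$ of $E$. In the linear case $k=1$, so the pair belongs to $\CP(\cQ,\cS)$. Both $\sigma$ and $\sigma'$ unify $E$. Hence \eqref{eq:mgu} gives $s\to_\cS r\sigma=v\sigma$ and $t=u\sigma'$. Take $u\succeq u'\sym v'\Froms v$ as in (C2), and put
\[
s'=v'\sigma,\qquad t'=u'\sigma'.
\]
Then $s\succ s'$ and $t\succeq t'$, and we only have to check $s'\sym t'$.

In the linear case this holds because $\sigma'=\sigma$. In the parallel case, \eqref{eq:mgu} gives
\[
(l/p_i)\mu\sigma=(l/p_i)\sigma=(l/p_i)\sigma'=(l/p_i)\mu\sigma'\qquad(1\le i\le k),
\]
so $\sigma$ and $\sigma'$ agree on $X$. Since $\cV_U(u')\subseteq X$, for each $p\in U$ we get
\[
(v'/p)\sigma\to_\cQ(u'/p)\sigma=(u'/p)\sigma'.
\]
Outside the subterms at $U$, the terms $v'$ and $u'$ coincide, and at each occurrence of a variable $x$ there we have $x\sigma\parto_\cQ x\sigma'$. All these steps take place in disjoint subterms, so $v'\sigma\parto_\cQ u'\sigma'$.
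\end{proof}

\begin{lem}\label{lem:descends}
Conditions {\upshape(C2)} and {\upshape(C3)} imply that $\sym$ descends.
\end{lem}

\begin{proof}
Let $s\sym t$ with $s$ reducible. We find $s\succ s'\sym t'\preceq t$ by induction on the structure of $s$.
\begin{enumerate}[(1)]
\item Suppose that $s\sym t$ contracts a redex at the root, so that $s=l\sigma$ and $t=r\sigma$ with $l\to r\in\cQ$. Choose a step $s\to_\cS w$ and apply Lemma~\ref{lem:overlap} with $\cR=\cQ$. In case (a) we have $w\Tos s'\sym t'\preceq t$ for some $s',t'$, trivially if $w=t$ and by (C3) otherwise. In case (b) take $s'=l\sigma'$ and $t'=r\sigma'$. In both cases $s\to_\cS w\Tos s'$, so $s\succ s'$.

\item Otherwise $s=f(s_1,\dots,s_n)$ and $t=f(t_1,\dots,t_n)$ with $s_i\sym t_i$ for all $i$. If all $s_i$ are normal, then $s$ itself is an $\cS$-redex and Lemma~\ref{lem:root} applies. If some $s_i$ is reducible, choose $s_i\succ s_i'\sym t_i'\preceq t_i$ as follows: when $s_i=t_i$, let $s_i'=t_i'$ be any one-step $\cS$-reduct, and otherwise use the induction hypothesis. Replace the $i$-th arguments of $s$ and $t$ by $s_i'$ and $t_i'$ to obtain $s'\prec s$ and $t'\preceq t$. The steps between the arguments combine into $s'\sym t'$. In the linear case this uses that $s'$ and $t'$, like $s$ and $t$, differ in at most one argument.\qedhere
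\end{enumerate}
\end{proof}

Both confluence criteria now follow.

\begin{thm}[Theorems 3.8 and 3.28 of \cite{AT12}]\label{thm:TRS}
Let $\cP$ be a reversible TRS, and let the TRS $\cS$ be terminating relative to some $\cP'\subseteq\cP\cup\cP^{-1}$. Assume either that $\cS$ is linear and {\upshape(C1)--(C3)} hold for the linear case, or that $\cS$ is left-linear and {\upshape(C1)--(C3)} hold for the parallel case. Then $\to_\cS$ is Church-Rosser modulo $\conv_\cP$, and $\cS\cup\cP$ is confluent.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:peak} and~\ref{lem:descends} give the hypotheses of Theorem~\ref{thm:descent}, and so the first claim. Hence any two $(\cS\cup\cP)$-reducts of a term are related by ${\tos_\cS}\circ{\conv_\cP}\circ{\froms_\cS}$. Since ${\conv_\cP}={\tos_\cP}$, they have a common reduct.
\end{proof}

\subsection{Consequences and comparison}

Theorem~3.18 of \cite{AT12} is the parallel case of Theorem~\ref{thm:TRS} in which there are no inner pairs, so that (C2) is vacuous. The reduction-preserving completion of \cite[Section 4]{AT12} leaves $\tos_{\cS\cup\cP}$ unchanged and succeeds when one of these criteria applies. Theorem~\ref{thm:TRS} therefore supplies the confluence arguments on which that procedure rests.

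The freedom to choose a redex also gives a refinement at no extra cost.

\begin{rem}
In the notation defining parallel critical pairs, (C2) is needed only for inner pairs in which all proper subterms of $l\mu$ are normal, and (C3) only for pairs in which all proper subterms of $l_1\mu$ are normal. Indeed, Lemma~\ref{lem:descends} invokes Lemma~\ref{lem:root} only when the arguments of $s=l\mu\sigma$ are normal, and in case (1) it may contract an innermost redex. A term with a normal instance is itself normal, so no other pairs arise. This is a restriction to prime overlaps in the spirit of \cite{KMN88}. Under termination modulo the equations, such a restriction is proved in \cite{NHM25}, where it also covers $\CP(\cS,\cS)$.
\end{rem}

In \cite{AT12}, eleven lemmas lead from the abstract criterion to the two confluence criteria (Lemmas 3.3--3.7, 3.15, 3.16, 3.22, 3.23, 3.26 and 3.27). They compare the position of an arbitrary $\cS$-step with those of the $\cQ$-steps, separately for single and for parallel steps. Here four lemmas suffice. The order $\succeq$ absorbs the two alternatives in each closing condition, and Lemmas~\ref{lem:root} and~\ref{lem:descends} serve both criteria.

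The overlap analysis inside these lemmas is not new. The variable condition in (C2) comes from \cite{Toy81}. The decomposition of a parallel step below a left-linear rule appears in \cite{Gra96}, \cite{AT12} and \cite[Lemma 55]{ZFM15}, and is proved in detail in \cite[Section 3]{SH24}. Our version is short because $\sigma$ and $\sigma'$ unify the same equations, so that \eqref{eq:mgu} applies to both.

\section{Conclusion}

We have proved Aoto and Toyama's abstract criterion (Theorem~\ref{thm:AT}) and both of their confluence criteria (Theorem~\ref{thm:TRS}) at full strength. The simplification comes from using the two local hypotheses one after the other. The hypothesis on equational steps moves each such step down to normal forms. The hypothesis on peaks then shows that the normal forms below any element are equivalent. Once these tasks are separated, no order on conversions is needed.

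\end{document}
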